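\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cvar}{\mathrm{CVaR}_\delta}
\newcommand{\opt}{\mathrm{OPT}_\delta}
\newcommand{\Reg}{\mathcal R_{\delta,n}}
\newcommand{\bd}{\bar\delta}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vall}{V_n^{\mathrm{all}}}
\newcommand{\Vmcc}{V_n^{\mathrm{mcc}}}

\title{The Exact Value of Data: Minimax Policies and Sharp Rates\\ for the Risk-Averse Newsvendor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the data-driven newsvendor when a policy is scored by the Conditional Value-at-Risk of its loss over the sample and the future demand jointly. Besbes and Rieger showed that, for demand on $[0,T]$ and a fixed risk level $\delta>0$, the minimax regret has order $n^{-1/4}$. They left open whether any policy can beat mixtures of convex combinations of order statistics (MCC) at a finite sample size. We solve the minimax problem over all policies, for every $n$ and $\delta$. A fixed convex combination of the order statistics and the two endpoints $0$ and $T$ is exactly minimax, and its weights solve a semi-infinite linear program. MCC is strictly suboptimal once $n$ exceeds an explicit multiple of $\delta^{-2}$, and that order is sharp. For fixed $\delta>0$, the minimax regret is $T(C_*n^{-1/4}+O(n^{-1/2}))$ with $C_*$ in closed form. Weights derived from the Gaussian Mills ratio attain this constant, whereas uniform windows lose a factor of at least $\sqrt{\pi/2}$. Finally, we determine the order of the minimax regret uniformly in $n$ and $\delta$. For small $\delta$, the $n^{-1/2}$ and $n^{-1/4}$ regimes are separated by a plateau on which additional data do not change the order of the regret.
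\end{abstract}

\section{Introduction}

A newsvendor who sets inventory from past demand can be unlucky twice. The sample may suggest a poor order, and the next demand may be low. Combined-risk Conditional Value-at-Risk (CVaR) accounts for both by taking the tail of the loss over the joint draw of the sample and the future demand. Under this criterion an order that varies from sample to sample is costly, even when each value it takes is nearly optimal.

\citet{BRa} recently showed that this changes the learning problem. For demand on a bounded interval, the best worst-case regret from $n$ observations has order $n^{-1/4}$ at each fixed risk level $\delta>0$, against $n^{-1/2}$ at $\delta=0$. Their upper and lower bounds match up to unspecified constants that depend on $\delta$. At finite $n$ they optimize over mixtures of convex combinations of order statistics (MCC), and they close by asking whether other policies can do better.

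We address three questions. Which policy is minimax among all policies at a given sample size? What is the constant in front of $n^{-1/4}$, and which weights attain it? How does the rate pass from $n^{-1/2}$ to $n^{-1/4}$ as risk aversion increases?

\subsection{Main contributions}

\emph{An exactly minimax policy.}
For every sample size and risk level, a deterministic convex combination of the order statistics and the endpoints $0$ and $T$ is minimax among all randomized policies (Theorem~\ref{thm:exact}). The minimax regret is the value of a linear program with $n+2$ weights and a one-parameter family of constraints. The main step shows that threshold rules are Bayes optimal, although regret is neither linear nor monotone in the probability of ordering.

\emph{When MCC can be improved.}
If $n+2\ge\frac34\big(\frac{h+b}{b\delta}\big)^2$, where $h$ and $b$ are the overage and underage costs, every MCC policy is strictly improved by moving some weight to the order $0$. If $n$ is large but $\delta\sqrt n$ is small, MCC is exactly minimax. The relative gap is always $O(1/(n(1-\delta)))$ (Theorem~\ref{thm:mcc}). This answers the question of \citet{BRa}.

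\emph{The sharp constant.}
For fixed $\delta\in(0,1)$ we replace the order $\Theta(Tn^{-1/4})$ of \citet[Theorem~5]{BRa} by the expansion $T(C_*n^{-1/4}+O(n^{-1/2}))$, with an explicit constant and an explicit policy (Theorem~\ref{thm:constant}). Uniform windows of width proportional to $n^{3/4}$ need, asymptotically, at least $\pi^2/4\approx2.47$ times as much data for the same guarantee.

\emph{The rate at all risk levels.}
We give one formula for the order of the minimax regret that holds for all $n\ge1$ and $\delta\in[0,1)$, with constants depending only on the costs (Theorem~\ref{thm:uniform}).

\subsection{Related literature}

Three threads are relevant: (i) combined-risk evaluation; (ii) exact analysis of the risk-neutral newsvendor; and (iii) monotone and fractional rules in statistical decision theory.

The first thread begins with the total CVaR of \citet{LSS}. \citet{BRb} split its regret into a post-sample term and a sample-risk premium. The closest work is \citet{BRa}, from which we take the model, the idea of averaging order statistics over $n^{3/4}$ ranks, and the linear programming formulation. They prove the reduction to Bernoulli demand for MCC policies, and they compute the regret of a rule that orders only $0$ or $1$. That formula is our function $r$ below. The oracle order is due to \citet{GT}.

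In the second thread, \citet{BM} find an exactly minimax policy and the sharp constant for expected relative regret. Their policy combines two adjacent order statistics. They and \citet{BMM} write expected regret as an integral over demand levels. Lemma~\ref{lem:worst} shows that this device survives under CVaR as an inequality.

In the third thread, \citet{KR} prove that monotone rules form an essentially complete class under a monotone likelihood ratio, and \citet{MT} extend this to criteria that respect stochastic dominance. These arguments use that raising the action helps in every state where the high action is optimal, which fails here. Fractional rules also arise under nonlinear regret \citep{KLQ}, and \citet{DSH} study a related trade-off between bias and mean absolute deviation. We borrow the passage to level sets from \citet{Lov}, and the view of a quadratic binary program as a cut problem from \citet{PR}.

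\section{Problem Formulation}

We use the model of \citet{BRa}. With costs $h,b>0$, an order $x\ge0$ and a demand $D$ produce the loss (negative profit)
\[
c(x,D)=-bx+(h+b)(x-D)^+ .
\]
For $\delta\in[0,1)$, let $\cvar[Y]=(1-\delta)^{-1}\int_\delta^1F_Y^{-1}(u)\,du$. Throughout,
\[
\bd=1-\delta,\qquad q=\frac{b\bd}{h+b},\qquad \kappa=\frac{h+b}{\bd},
\]
and $\varphi$ and $\Phi$ are the standard normal density and distribution function.

\paragraph{Policies and regret.}
Let $\mathcal F_T$ be the set of distributions on $[0,T]$. A policy $\pi$ maps an i.i.d.\ sample $D_1,\dots,D_n$ from $F$, with $n\ge1$, to a possibly random order $x^\pi$. It may depend on $T$. With $D\sim F$ independent of $x^\pi$, the regret is
\[
\Reg(\pi,F)=\cvar[c(x^\pi,D)]-\opt(F),\qquad \opt(F)=\inf_{x\ge0}\cvar[c(x,D)],
\]
where the first CVaR is over all the randomness. The minimax regret is
\[
\Vall(T)=\inf_\pi\sup_{F\in\mathcal F_T}\Reg(\pi,F).
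\]
An MCC policy orders $\sum_{j=1}^n\alpha_jD_{(j)}$, where $D_{(1)}\le\dots\le D_{(n)}$ are the order statistics and the convex weights are drawn independently of the sample. Write $\Vmcc(T)$ for the minimax regret within that class.

Truncating an order at $T$ never raises the loss, and rescaling demands and orders rescales regret. In all proofs we therefore take $T=1$ and $x^\pi\in[0,1]$, and we drop the argument $T$.

\paragraph{Anchored policies.}
Our class adds two fixed points to the sample.

\begin{definition}
Set $D_{(0)}=0$ and $D_{(n+1)}=T$, and let $\mathcal A$ be the set of probability vectors on $\{0,\dots,n+1\}$. For $\alpha\in\mathcal A$, the \emph{anchored policy} $\pi^\alpha$ orders $\sum_{j=0}^{n+1}\alpha_jD_{(j)}$.
\end{definition}

Any nonincreasing $A:\{0,\dots,n\}\to[0,1]$ defines an anchored policy through
\begin{equation}\label{eq:profile}
\alpha_j=A(j-1)-A(j),\qquad A(-1)=1,\quad A(n+1)=0 .
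\end{equation}
For $T=1$, this policy orders $A(k)$ on a sample of $k$ zeros and $n-k$ ones.

\section{Decomposition of Regret over Order Levels}\label{sec:decomp}

Let $B_p$ be the distribution on $\{0,1\}$ with mass $p$ at zero. Under $B_p$, let $K\sim\mathrm{Bin}(n,p)$ be the number of zeros in the sample. For $p,y\in[0,1]$ define
\begin{equation}\label{eq:r}
r(p,y)=\frac{h\min\{py,\bd\}-b\big((1-p)y-\delta\big)^+}{\bd}+\kappa(q-p)^+ .
\end{equation}
This is the regret of ordering $1$ with probability $y$ and $0$ otherwise. The regret of any policy is an average of such terms.

\begin{lemma}\label{lem:levels}
For every $F\in\mathcal F_1$ we have $\opt(F)=-\kappa\int_0^1(q-F(t))^+dt$. For every policy with orders in $[0,1]$,
\[
\Reg(\pi,B_p)=\int_0^1r\big(p,\Prob_p(x^\pi>t)\big)\,dt .
\]
\end{lemma}

The proof is in Appendix~\ref{app:levels}. The function $r(p,\cdot)$ is concave. Subtracting its chord gives $r=\ell+\psi$, where
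\begin{align}
\ell(p,y)&=\kappa(q-p)^+(1-y)+\min\{\kappa(p-q)^+,h\}\,y,\label{eq:ell}\\
\psi(p,y)&=\begin{cases}(b/\bd)\min\{(\bd-p)y,\ \delta(1-y)\},&p\le\bd,\\
h\min\{(p-\bd)y/\bd,\ 1-y\},&p\ge\bd.\end{cases}\label{eq:psi}
\end{align}
Both terms are nonnegative. Their integrals over $t$ are the post-sample regret and the sample-risk premium of \citet{BRb}.

For $0\le j\le n+1$, put
\[
G_j(p)=\Prob_p(K<j),\qquad r_j(p)=r(p,G_j(p)),\qquad R_\alpha(p)=\sum_{j=0}^{n+1}\alpha_jr_j(p).
\]
Thus $r_j(p)$ is the regret under $B_p$ of ordering $D_{(j)}$. For $0<p<1$ we have $G_j(p)=\Prob(U_j>p)$, where $U_0=0$, $U_{n+1}=1$, and $U_j\sim\mathrm{Beta}(j,n+1-j)$ otherwise.

\section{Worst-Case Analysis and Minimax Policies}

\subsection{Worst-Case Analysis}

We first extend the Bernoulli reduction of \citet[Theorem~2]{BRa} to anchored policies.

\begin{lemma}\label{lem:worst}
For $\alpha\in\mathcal A$ and $F\in\mathcal F_1$,
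\[
\Reg(\pi^\alpha,F)\le\int_0^1R_\alpha(F(t))\,dt,\qquad\Reg(\pi^\alpha,B_p)=R_\alpha(p).
\]
Hence the worst-case regret of $\pi^\alpha$ is $\max_{p\in[0,1]}R_\alpha(p)$.
\end{lemma}

The proof is in Appendix~\ref{app:worst}.

\subsection{A Minimax Policy for Every Sample Size}

\begin{theorem}\label{thm:exact}
For all $h,b,T>0$, $\delta\in[0,1)$ and $n\ge1$,
\begin{equation}\label{eq:lp}
\Vall(T)=T\,\min_{\alpha\in\mathcal A}\ \max_{p\in[0,1]}\ \sum_{j=0}^{n+1}\alpha_jr_j(p),
\end{equation}
and $\pi^\alpha$ is minimax among all policies for every minimizer $\alpha$. Moreover, for every policy there is an anchored policy whose regret is no larger at any distribution on $\{0,T\}$.
\end{theorem}

The difficulty is that $r(p,\cdot)$ is not monotone when $\delta>0$. For $0<p<q$ the best order is $1$, yet regret first rises with the probability of ordering $1$. So the usual monotone rearrangement of a rule need not improve it. We fix a prior instead and use the following combinatorial fact, which is proved in Appendix~\ref{app:cut}.

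\begin{lemma}\label{lem:cut}
Let $(M_{ik})$ be a finite matrix with positive entries such that $M_{i'k}/M_{ik}$ is nondecreasing in $k$ whenever $i<i'$. Let $(\beta_i)$ and $(\gamma_k)$ be nondecreasing real sequences. Then
\[
\mathcal E(u,x)=\sum_{i,k}M_{ik}\,(\beta_iu_i+\gamma_kx_k-u_ix_k)
\]
has a minimizer over binary vectors $u,x$ in which $x$ is nonincreasing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a policy $\pi$ and write $R^\pi(p)=\Reg(\pi,B_p)$. In three steps we show that no policy has smaller Bayes regret than the best single rank. A minimax argument then removes the prior.

\paragraph{Binary rules.}
Let $\Lambda$ be a finitely supported prior on $(0,1)$, and let $P_p(k)=\Prob_p(K=k)$. For $x=(x_0,\dots,x_n)\in[0,1]^{n+1}$ define
\[
y_p(x)=\sum_kP_p(k)x_k,\qquad\mathcal B(x)=\int r(p,y_p(x))\,d\Lambda(p).
\]
By sufficiency, $x^t_k=\Prob_p(x^\pi>t\mid K=k)$ does not depend on $p$. Lemma~\ref{lem:levels} gives $\int R^\pi d\Lambda=\int_0^1\mathcal B(x^t)\,dt\ge\min\mathcal B$. Since $\mathcal B$ is concave, it has a binary minimizer $x^\circ$.

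\paragraph{Support points above $\bd$.}
For $p>\bd$ we have $r(p,y)=h\min\{py/\bd,1\}$. Replace this minimum by a branch that attains it at $y_p(x^\circ)$. The branch is affine with nonnegative slope. The resulting objective satisfies $\widetilde{\mathcal B}\ge\mathcal B$ and $\widetilde{\mathcal B}(x^\circ)=\mathcal B(x^\circ)$, so every minimizer of $\widetilde{\mathcal B}$ minimizes $\mathcal B$. If all support points exceed $\bd$, then $x=0$ is such a minimizer.

\paragraph{Support points at most $\bd$.}
Otherwise let $p_1<\dots<p_I$ be the support points in $(0,\bd]$, with masses $\lambda_i$. At these points,
\[
\bd\,r(p_i,y)=\text{constant}+hp_iy+\min_{u_i\in\{0,1\}}bu_i\big(\delta-(1-p_i)y\big).
\]
Hence $\bd\,\widetilde{\mathcal B}(x)=\text{constant}+\min_u\mathcal E(u,x)$, with
\[
M_{ik}=b\lambda_i(1-p_i)P_{p_i}(k),\qquad\beta_i=\frac{\delta}{1-p_i},\qquad
\gamma_k=\frac{\sum_ih\lambda_ip_iP_{p_i}(k)+\sum_{p>\bd}e_pP_p(k)}{\sum_iM_{ik}},
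\]
where the coefficients $e_p\ge0$ come from the previous step. The binomial family has a monotone likelihood ratio, so $M$ is as in Lemma~\ref{lem:cut}. Clearly $\beta$ is nondecreasing.

The first part of $\gamma_k$ is the average of the increasing sequence $hp_i/(b(1-p_i))$ with weights proportional to $M_{ik}$. It is therefore nondecreasing in $k$. So is each ratio $P_p(k)/\sum_iM_{ik}$ with $p>\bd$, because $p$ exceeds every $p_i$. By Lemma~\ref{lem:cut}, $\mathcal B$ has a minimizer of the form $x_k=\one\{k<j\}$. Thus, in all cases,
\begin{equation}\label{eq:bayes}
\min_j\int(r_j-R^\pi)\,d\Lambda\le0 .
\end{equation}

\paragraph{Removing the prior.}
Let $Q\subset(0,1)$ be finite. By \eqref{eq:bayes} and von Neumann's minimax theorem, the compact set $\{\alpha\in\mathcal A:R_\alpha\le R^\pi\text{ on }Q\}$ is nonempty. By the finite intersection property, a single $\alpha$ satisfies $R_\alpha\le R^\pi$ on $(0,1)$. Both sides are continuous by Lemma~\ref{lem:levels}, so the inequality holds on $[0,1]$. This is the last assertion of the theorem. With Lemma~\ref{lem:worst}, it gives \eqref{eq:lp} and the optimality of each minimizer.
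\end{proof}

The same proof identifies what each endpoint contributes.

\begin{corollary}\label{cor:restricted}
\textup{(i)} Among policies that always order in $[D_{(1)},D_{(n)}]$, the minimax regret is $\Vmcc(T)$. It is given by \eqref{eq:lp} with $\alpha_0=\alpha_{n+1}=0$.

\textup{(ii)} Among policies that do not use $T$, the least value of $\sup_{T>0}\sup_{F\in\mathcal F_T}\Reg(\pi,F)/T$ is the value of the program in \eqref{eq:lp} with $\alpha_{n+1}=0$.
\end{corollary}

\begin{proof}
In (i), $x^t_0=1$ and $x^t_n=0$ for $0<t<1$. In (ii), a finite supremum forces zero regret at the point mass at $0$, so $x^t_n=0$. Repeat the proof above on the corresponding face of the cube. If all support points exceed $\bd$, take the least point of that face. Otherwise, replacing $\gamma_n$ by $\max\{\gamma_n,2\}$ forces $x_n=0$, and replacing $\gamma_0$ by $-1$ forces $x_0=1$. These changes keep $\gamma$ nondecreasing and alter $\mathcal E$ on the face only by a constant. The dominating anchored policy then has the stated zero weights and belongs to the stated class.
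\end{proof}

\subsection{Performance of MCC Policies}

We next determine when the endpoints are used.

\begin{theorem}\label{thm:mcc}
Fix $h,b,T>0$.
\begin{enumerate}
\item[\textup{(a)}] Moving the weights $\alpha_0$ and $\alpha_{n+1}$ of an anchored policy to ranks $1$ and $n$ multiplies its worst-case regret by at most $1+\frac{h/b+b/h}{(n+1)\bd}$. The same factor bounds $\Vmcc(T)/\Vall(T)$.
\item[\textup{(b)}] If $\delta>0$ and $n+2\ge\frac34\big(\frac{h+b}{b\delta}\big)^2$, then every minimizer of \eqref{eq:lp} has $\alpha_0>0$, and $\Vall(T)<\Vmcc(T)$. The value $\Vmcc(T)$ is beaten by a policy that does not use $T$.
\item[\textup{(c)}] There are $n_0,c_0>0$, depending only on $(h,b)$, such that $\Vall(T)=\Vmcc(T)$ whenever $n\ge n_0$ and $\delta\sqrt n\le c_0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:mcc}. In the running example of \citet{BRa}, $h=1$, $b=9$ and $\delta=0.95$, so the condition in (b) holds for every $n\ge1$. There, MCC is never minimax. Part (a) shows that its relative loss disappears quickly as $n$ grows.

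\section{Sharp Minimax Learning Rates}

\subsection{The Optimal Constant and Mills-Ratio Weights}

Fix $\delta\in(0,1)$, and define
\[
\omega^2=\frac{(q(1-q))^{3/2}}{\bd}\;\varphi\!\left(\Phi^{-1}\!\Big(\frac{\delta}{1-q}\Big)\right),\qquad w=\omega n^{-1/4},\qquad C_*=\frac{\kappa\omega}{\sqrt{2\pi}} .
\]
Let $g(t)=e^{t^2/2}\Phi(-t)$ for $t\ge0$, and $g(t)=1-g(-t)$ for $t<0$. On the positive axis, $g$ is the Gaussian Mills ratio divided by $\sqrt{2\pi}$. The \emph{Mills policy} is the anchored policy given by \eqref{eq:profile} with
\[
A(k)=g\Big(\frac{k/n-q}{w}\Big).
\]

\begin{theorem}\label{thm:constant}
For fixed $h,b>0$ and $\delta\in(0,1)$,
\[
\Vall(T)=T\big(C_*n^{-1/4}+O(n^{-1/2})\big).
\]
The same expansion holds for $\Vmcc(T)$ and for the worst-case regret of the Mills policy. In contrast, fix any $a>0$. Equal weights on the ranks $\{j:|j-nq|\le an^{3/4}\}$ give worst-case regret at least $(\sqrt{\pi/2}-o(1))\,TC_*n^{-1/4}$.
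\end{theorem}

The proof is in Appendix~\ref{app:constant}. At $p=q+tw$, the two components of the Mills policy's regret are, to leading order, $\kappa w|t|g(|t|)$ and $\kappa w|g'(t)|$. Their sum does not depend on $t$, because
\begin{equation}\label{eq:ode}
|t|\,g(|t|)+|g'(t)|=1/\sqrt{2\pi}.
\end{equation}
The matching lower bound uses a normal prior on $p$ with mean $q$ and standard deviation $w$. The weights peak at the critical rank and decay like $t^{-2}$, so they have much heavier tails than a window.

For $h=1$, $b=9$ and $\delta=0.95$, the constant is $C_*\approx4.13$. At $n=10{,}000$ the leading term is $0.413$. \citet{BRa} report $0.41$ for their numerically optimized MCC policy at that sample size.

\subsection{The Rate at All Risk Levels}

Theorem~\ref{thm:constant} holds $\delta$ fixed. The next result does not.

\begin{theorem}\label{thm:uniform}
Let $N=n(1-\delta)$ and $L=\log\frac{e}{\delta(1-\delta)}$. For all $n\ge1$ and $\delta\in[0,1)$,
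\[
\Vall(T)\ \asymp\ T\min\left\{1,\ \frac1{\sqrt N}+\min\Big\{\delta,\ \Big(\frac{\delta^2L}{N}\Big)^{1/4}\Big\}\right\},
\]
where the constants depend only on $(h,b)$ and the inner minimum is $0$ at $\delta=0$.
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. For $0<\delta\le1/2$ there are three regimes:
\[
\frac{\Vall(T)}{T}\asymp\begin{cases}
n^{-1/2},&n\le\delta^{-2},\\
\delta,&\delta^{-2}\le n\le\delta^{-2}L,\\
\delta^{1/2}L^{1/4}n^{-1/4},&n\ge\delta^{-2}L.
\end{cases}
\]
A mildly risk-averse newsvendor learns at the risk-neutral rate until regret reaches order $\delta$. The sample must then grow by a factor of order $\log(1/\delta)$ before the slower rate takes over. For $\delta\ge1/2$ and small $\epsilon$, regret $\epsilon T$ requires a sample size of order $\epsilon^{-4}\bd^{-1}\log(1/\bd)$.

\section{Conclusion}

Under combined-risk CVaR, adding the two endpoints to the order statistics yields an exactly minimax policy at every sample size. The lower endpoint is needed once $n$ exceeds a multiple of $\delta^{-2}$, although its benefit does not affect the leading constant. That constant is attained by Mills-ratio weights, and the order of the regret is now known over the whole range of $n$ and $\delta$.

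We have not determined the second term in Theorem~\ref{thm:constant}, or the exact boundary between parts (b) and (c) of Theorem~\ref{thm:mcc}.

\appendix

\section{Proofs of Lemmas~\ref{lem:levels} and~\ref{lem:worst}}

\subsection{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

For bounded $Y$, the quantile definition of CVaR and Fubini's theorem give
\begin{equation}\label{eq:choquet}
\bd\,\cvar[Y]=\int_0^\infty\min\{\Prob(Y>t),\bd\}\,dt-\int_0^\infty\big(\Prob(Y<-t)-\delta\big)^+dt .
\end{equation}
Applying this to $(x-D)^+$ for a fixed order $x\in[0,1]$ yields
\[
\cvar[c(x,D)]=\int_0^x\kappa\big(\min\{F(t),\bd\}-q\big)\,dt .
\]
The integrand is nondecreasing, and it is negative exactly when $F(t)<q$. This gives the formula for $\opt(F)$. In particular, $\opt(B_p)=-\kappa(q-p)^+$.

Under $B_p$ the loss $Y$ equals $hx^\pi$ if $D=0$ and $-bx^\pi$ if $D=1$. Write $y_t=\Prob_p(x^\pi>t)$. By independence, $\Prob(Y>ht)=py_t$ and $\Prob(Y<-bt)=(1-p)y_t$ for $t>0$. Substituting into \eqref{eq:choquet} proves the second formula.\qed

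\subsection{Proof of Lemma~\ref{lem:worst}}\label{app:worst}

Let $K_t=\#\{i\le n:D_i\le t\}$. For $0\le t<1$ and $0\le j\le n+1$, we have $D_{(j)}>t$ if and only if $K_t<j$. The loss $c(x,D)=hx-(h+b)\min\{x,D\}$ is convex in $x$, and $\min\{x,D\}=\int_0^1\one\{x>t\}\one\{D>t\}\,dt$. Therefore
\[
c(x^{\pi^\alpha},D)\le\sum_j\alpha_jc(D_{(j)},D)=\sum_j\alpha_j\int_0^1c\big(\one\{K_t<j\},\one\{D>t\}\big)\,dt .
\]
CVaR is the supremum of $\E[\zeta Y]$ over densities $0\le\zeta\le1/\bd$. It is thus monotone, and the CVaR of an average is at most the average of the CVaRs. The integrand above is distributed as the loss of ordering $D_{(j)}$ under $B_{F(t)}$. By Lemma~\ref{lem:levels}, its CVaR is $r_j(F(t))-\kappa(q-F(t))^+$. Subtracting $\opt(F)$ proves the inequality.

Under $B_p$ the order is $\sum_{j>K}\alpha_j$. The event that it exceeds $t$ equals $\{K<j\}$ for $t$ in an interval of length $\alpha_j$. Lemma~\ref{lem:levels} then gives the equality.\qed

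\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

The hypothesis on $M$ is symmetric in rows and columns. Call the \emph{core} of a binary vector the block that remains after deleting its initial run of ones and its final run of zeros. The core is empty exactly when the vector is nonincreasing. A nonempty core starts with $0$ and ends with $1$.

Choose a minimizer $(u,x)$ whose two cores have the least total length. If the core of $x$ is empty, we are done. If the core of $u$ is empty, then $\bar u_k=\sum_iM_{ik}u_i/\sum_iM_{ik}$ is nonincreasing in $k$. In that case $x_k=\one\{\bar u_k>\gamma_k\}$ is a nonincreasing best response to $u$, and we are again done. Suppose that both cores are nonempty. We will construct a minimizer with shorter cores, which is a contradiction.

\paragraph{Restriction to the cores.}
Since $x$ is not constant, $\bar x_i=\sum_kM_{ik}x_k/\sum_kM_{ik}$ lies in $(0,1)$. Optimality in the coordinate $u_i$ gives $\beta_i\ge\bar x_i$ if $u_i=0$, and $\beta_i\le\bar x_i$ if $u_i=1$. Apply this at the two ends of the core of $u$. Monotonicity of $\beta$ gives $0<\beta_i<1$ throughout that core. Likewise $0<\gamma_k<1$ on the core of $x$.

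Freeze all entries outside the cores. Let $M_i^-$, $M_i^\circ$ and $M_i^+$ be the sums of row $i$ over the columns before, in and after the core of $x$. Up to a constant, $\mathcal E$ has the same form on the core submatrix, with $\beta_i$ replaced by
\[
\beta_i'=\beta_i+\beta_i\frac{M_i^+}{M_i^\circ}-(1-\beta_i)\frac{M_i^-}{M_i^\circ}.
\]
The ratio $M_i^+/M_i^\circ$ is nondecreasing in $i$, and $M_i^-/M_i^\circ$ is nonincreasing. So $\beta'$ is nondecreasing on the core, and the same holds for $\gamma'$.

We may therefore assume that $M$ is $I\times J$, with $u_1=x_1=0$ and $u_I=x_J=1$. The single-coordinate argument applies again and gives $0<\beta_i,\gamma_k<1$ for all $i,k$. It suffices to find a minimizer with $u_1=x_1=1$ or with $u_I=x_J=0$.

\paragraph{A pivot.}
Let $W_i(m)=\sum_{k\le m}M_{ik}(x_k-\beta_i)$ for $0\le m\le J$, and let $s(i)$ be the smallest minimizer of $W_i$. Since $x_1=0$ and $x_J=1$, we have $1\le s(i)\le J-1$.

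Fix a row $j$ and put $l=s(j)$. The terms $M_{jk}(x_k-\beta_j)$ have nonnegative partial sums when added forward from $l+1$. They have nonpositive partial sums when added backward from $l$. If $i\le j$, then $\beta_i\le\beta_j$ and $M_{ik}/M_{jk}$ is positive and nonincreasing in $k$. If $i\ge j$, both orderings are reversed. Summation by parts therefore gives
\begin{equation}\label{eq:rows}
\sum_{l<k\le m}M_{ik}(x_k-\beta_i)\ge0\quad(i\le j,\ m\ge l),\qquad
\sum_{k\le l}M_{ik}(x_k-\beta_i)\le0\quad(i\ge j).
\end{equation}
The first inequality shows that $s(i)\le s(j)$ for $i\le j$, so $s$ is nondecreasing.

Exchanging rows and columns gives a nondecreasing map $t$ from $\{1,\dots,J\}$ to $\{1,\dots,I-1\}$ with the analogous properties. The nondecreasing self-map $t\circ s$ of a finite chain has a fixed point $j$. Put $l=s(j)$, so that $j=t(l)$. Then both \eqref{eq:rows} and its column version hold at $(j,l)$.

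\paragraph{The case $\beta_j+\gamma_l\le1$.}
Switch to $1$ the entries in $Y=\{i\le j:u_i=0\}$ and $Z=\{k\le l:x_k=0\}$. The change in $\mathcal E$ is
\[
\sum_{i\in Y}\sum_kM_{ik}(\beta_i-x_k)+\sum_{k\in Z}\sum_iM_{ik}(\gamma_k-u_i)-\sum_{Y\times Z}M_{ik}.
\]
For $i\in Y$, the first inequality in \eqref{eq:rows} and $\beta_i<1$ give
\[
\sum_kM_{ik}(\beta_i-x_k)\le\sum_{k\le l}M_{ik}(\beta_i-x_k)\le\sum_{k\in Z}M_{ik}\beta_i .
\]
The column sums are bounded in the same way. The change is thus at most $\sum_{Y\times Z}M_{ik}(\beta_i+\gamma_k-1)\le0$. We obtain a minimizer with $u_1=x_1=1$.

\paragraph{The case $\beta_j+\gamma_l>1$.}
Switch to $0$ the entries in $Y=\{i>j:u_i=1\}$ and $Z=\{k>l:x_k=1\}$. The change in $\mathcal E$ is
\[
\sum_{i\in Y}\sum_kM_{ik}(x_k-\beta_i)+\sum_{k\in Z}\sum_iM_{ik}(u_i-\gamma_k)-\sum_{Y\times Z}M_{ik}.
\]
For $i\in Y$, the second inequality in \eqref{eq:rows} and $\beta_i>0$ bound the inner sum by $\sum_{k\in Z}M_{ik}(1-\beta_i)$. The columns are treated likewise. The change is at most $\sum_{Y\times Z}M_{ik}(1-\beta_i-\gamma_k)\le0$. We obtain a minimizer with $u_I=x_J=0$.\qed

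\section{Proof of Theorem~\ref{thm:mcc}}\label{app:mcc}

Note first that $R_\alpha(0)=b\alpha_0$ and $R_\alpha(1)=h\alpha_{n+1}$.

\paragraph{Part (a).}
We have $G_1(p)=(1-p)^n$ and $G_n(p)=1-p^n$. By \eqref{eq:r},
\[
r_1(p)-r_0(p)\le\frac{hp(1-p)^n}{\bd}\le\frac{h}{(n+1)\bd},\qquad
r_n(p)-r_{n+1}(p)\le\frac{b(1-p)p^n}{\bd}\le\frac{b}{(n+1)\bd}.
\]
Moving the two weights raises $R_\alpha$ by at most $(h\alpha_0+b\alpha_{n+1})/((n+1)\bd)$. The claim follows because $b\alpha_0$ and $h\alpha_{n+1}$ are both at most $\max R_\alpha$.

\paragraph{Part (b).}
Let $\alpha_0=0$, and let $i\ge1$ be the smallest rank with positive weight. We show that $r_i>r_0$ at every maximizer of $R_\alpha$. By continuity and compactness, moving a small weight from rank $i$ to rank $0$ then strictly lowers $\max R_\alpha$. If $\alpha_{n+1}=0$, the new policy does not use $T$. With Corollary~\ref{cor:restricted}(i), this proves (b).

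If $i=n+1$, the maximizers are the points $p\ge\bd$, where $r_i=h>0=r_0$. Assume $i\le n$. Then $R_\alpha(\bd)=h\sum_j\alpha_jG_j(\bd)$ exceeds both $R_\alpha(0)$ and $R_\alpha(1)$, so all maximizers lie in $(0,1)$.

Suppose that $p\in(0,1)$ and $r_i(p)\le r_0(p)$. By \eqref{eq:r},
\[
(1-p)G_i(p)>\delta\qquad\text{and}\qquad\big(b-(h+b)p\big)G_i(p)\ge b\delta .
\]
Since $G_i(p)<1$, this forces $p<q$. Both inequalities also hold for $G_j\ge G_i$ when $j\ge i$. For such $j$, in a neighborhood of $p$,
\[
\bd\,r_j(p')=\big(b-(h+b)p'\big)\big(1-G_j(p')\big).
\]
For $j=n+1$ this is zero. For $i\le j\le n$, let $f_j=-G_j'$ be the density of $U_j$. At $p$ we obtain
\[
\bd\,G_j\,r_j'\ \ge\ b\delta f_j-(h+b)G_j(1-G_j).
\]
A log-concave density $f$ with survival function $G$ and variance $v$ satisfies $f\ge\min\{G,1-G\}/\sqrt{3v}$ \citep[Proposition~4.1]{Bob}. The density $f_j$ is log-concave, with variance at most $1/(4(n+2))$. Hence $f_j>\sqrt{4(n+2)/3}\,G_j(1-G_j)$, and the hypothesis on $n$ gives $r_j'(p)>0$. So $R_\alpha'(p)>0$, and $p$ is not a maximizer.

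\paragraph{Part (c).}
Suppose the claim fails. Then along a sequence with $n\to\infty$ and $\delta\sqrt n\to0$, a minimizer of \eqref{eq:lp} puts weight on rank $0$ or $n+1$. By the minimax theorem there is a prior $\Lambda_n$ on $[0,1]$ with $\int r_j\,d\Lambda_n\ge\Vall$ for all $j$, and with equality at every rank of positive weight.

Let $\sigma^2=q(1-q)$. Use the coordinates $\theta=\sqrt n(p-q)/\sigma$ and $z_j=(j-nq)/(\sigma\sqrt n)$, and multiply all regrets by $\sqrt n/(\kappa\sigma)$. Since $\psi\le\max\{h,b\}\delta/\bd$, the scaled premium vanishes uniformly. By the Berry--Esseen theorem, the scaled $r_j$ is $\rho_{z_j}(\theta)+o(1)$, uniformly in $j$ and locally uniformly in $\theta$, where
\[
\rho_z(\theta)=\theta^+\Phi(z-\theta)+\theta^-\Phi(\theta-z).
\]
When $z_j$ stays bounded, Chebyshev's inequality makes this approximation uniform in $\theta$.

Let $\theta_0$ be the unique maximizer of the strictly log-concave function $\theta\Phi(-\theta)$ on $(0,\infty)$, and let $v_0<\theta_0/2$ be the maximum. We have $\max\rho_0=v_0$, and $\rho_z(\theta_0)+\rho_z(-\theta_0)\ge2v_0$ for every $z$. So the scaled minimax value tends to $v_0$.

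Pass to a vague limit $\Lambda$ of the priors in the coordinate $\theta$. Each $\rho_z$ is continuous and vanishes at infinity, so $\int\rho_z\,d\Lambda\ge v_0$ for all $z$. At $z=0$, this forces $\Lambda$ to be a probability measure on $\{\pm\theta_0\}$. The integral is then minimized at $z=0$, and its vanishing derivative shows that the two masses are equal. Hence the scaled Bayes regrets of ranks $0$ and $n+1$ both have lower limit at least $\theta_0/2>v_0$. This contradicts the equality above.\qed

\section{Proof of Theorem~\ref{thm:constant}}\label{app:constant}

Here $C$ and the implied constants depend only on $(h,b,\delta)$. Let $\sigma^2=q(1-q)$ and $\tau=\delta/(1-q)\in(0,1)$, and let $Z$ be standard normal.

\paragraph{A measure of dispersion.}
For all $p,y\in[0,1]$,
\begin{equation}\label{eq:psicomp}
|\psi(p,y)-\psi(q,y)|\le C|p-q|\,\psi(q,y).
\end{equation}
Indeed, for $p\le\bd$ the ratio $\psi(p,y)/\psi(q,y)$ lies between $1$ and $(\bd-p)/(\bd-q)$. For $p>\bd$, the distance $|p-q|$ is bounded below, and $\psi(p,y)\le C\min\{y,1-y\}\le C'\psi(q,y)$.

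Define $S(Y)=\int_{\mathbb R}\psi(q,\Prob(Y>t))\,dt$. This functional is translation invariant and positively homogeneous. Since $\psi(q,\cdot)$ is Lipschitz, $|S(Y)-S(Y')|\le CW_1(Y,Y')$. Here $W_1$ is the $L^1$ distance between distribution functions, which is at most $\E|Y-Y'|$. We have
\[
\psi(q,y)=\frac{b(1-q)}{\bd}\min\{(1-\tau)y,\tau(1-y)\},\qquad
\int_{\mathbb R}\min\{(1-\tau)\Phi,\tau(1-\Phi)\}=\varphi(\Phi^{-1}(\tau)).
\]
Using $b=\kappa q$, it follows that $\sigma S(Z)/\sqrt n=\kappa w^2$.

\paragraph{Two normal approximations.}
A sum of independent centered variables with total variance $1$ is within $W_1$ distance $\sum_i\E|X_i|^3$ of $Z$ \citep[Theorem~1.1]{Gol}. Thus $K$ is within distance $1$ of the normal law with the same mean and variance. Since $|\sqrt{p(1-p)}-\sigma|\le C|p-q|$,
\begin{equation}\label{eq:Sbin}
S(-K/n)=\kappa w^2+O\big(|p-q|n^{-1/2}+n^{-1}\big).
\end{equation}

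For $1\le j\le n$, let $\mu_j=\E U_j=j/(n+1)$ and $Y=\sqrt{n+1}\,(U_j-\mu_j)/\sigma$. Integration by parts against the beta density gives $\E[Yf(Y)]=\E[U_j(1-U_j)f'(Y)]/\sigma^2$. For each $1$-Lipschitz $H$, Stein's equation $f'(y)-yf(y)=H(y)-\E H(Z)$ has a solution with $|f'|\le1$ \citep[Lemma~2.4]{CGS}. Hence
\[
W_1(Y,Z)\le\sigma^{-2}\,\E|U_j(1-U_j)-\sigma^2|\le\sigma^{-2}\,\E|U_j-q| .
\]
As $\mathrm{Var}(U_j)\le1/n$, this yields
\begin{equation}\label{eq:Sbeta}
S(U_j)=\kappa w^2+O\big(|\mu_j-q|n^{-1/2}+n^{-1}\big).
\end{equation}

\paragraph{Upper bound.}
For $t\ge0$ we have $g(t)=\varphi(0)\int_0^\infty e^{-tu-u^2/2}\,du$ and $g'(t)=tg(t)-\varphi(0)$. So $g$ decreases from $1$ to $0$ and satisfies \eqref{eq:ode}. Its derivative is even and $\frac12$-Lipschitz, and $|g'(t)|\le\min\{1,t^{-2}\}$.

Fix $p\in[0,1]$, and let $t=(p-q)/w$. By Taylor's theorem, the order of the Mills policy under $B_p$ is
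\[
X=g(t)+g'(t)\frac{K/n-p}{w}+\xi,\qquad\E|\xi|\le\frac1{nw^2}=O(n^{-1/2}).
\]
By Lemma~\ref{lem:levels} and \eqref{eq:psicomp}, the regret is at most $\ell(p,\E X)+(1+Cw|t|)S(X)$. Equations \eqref{eq:ell} and \eqref{eq:Sbin} give
\[
\ell(p,\E X)\le\kappa w|t|g(|t|)+O(n^{-1/2}),\qquad
S(X)\le\kappa w|g'(t)|(1+Cw|t|)+O(n^{-1/2}).
\]
Now $w|t|\le1$, $|tg'(t)|\le1$ and $w^2=O(n^{-1/2})$. By \eqref{eq:ode}, the regret is at most $\kappa w/\sqrt{2\pi}+O(n^{-1/2})$, uniformly in $p$. Lemma~\ref{lem:worst} extends this bound to $\mathcal F_1$.

\paragraph{Lower bound.}
Let $\lambda(p)=w^{-1}\varphi((p-q)/w)$. Then
\[
(p-q)\lambda(p)=-w^2\lambda'(p),\qquad|p-q|\lambda(p)\le C,\qquad\lambda\le C/w,\qquad|\lambda'|\le C/w^2 .
\]
Since $\int_0^1\lambda\le1$, Theorem~\ref{thm:exact} gives $\Vall\ge\min_j\int_0^1r_j\lambda$. Fix $j$, and set $\mu_0=0$ and $\mu_{n+1}=1$.

For $p\le\bd$, the term $\ell(p,G_j(p))$ is $\kappa|p-q|$ times the probability that $p$ lies between $q$ and $U_j$. Therefore
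\begin{align}
\int_0^1\ell(p,G_j(p))\lambda(p)\,dp&\ge\kappa w^2\big(\lambda(q)-\E\lambda(\min\{U_j,\bd\})\big)\notag\\
&\ge\kappa w^2\big(\lambda(q)-\lambda(\mu_j)\big)-O(n^{-1/2}).\label{eq:lb1}
\end{align}
The last step uses $\lambda(\bd)\le C$ and $\E|U_j-\mu_j|\le n^{-1/2}$.

We claim that the premium supplies the missing term:
\begin{equation}\label{eq:lb2}
\int_0^1\psi(p,G_j(p))\lambda(p)\,dp\ge\kappa w^2\lambda(\mu_j)-O(n^{-1/2}).
\end{equation}
For $j\in\{0,n+1\}$ this holds because $\lambda(\mu_j)\le C$. For other $j$, we make two replacements. By \eqref{eq:psicomp}, replacing $\psi(p,\cdot)$ by $\psi(q,\cdot)$ changes the integral by at most $CS(U_j)=O(n^{-1/2})$. Replacing $\lambda(p)$ by $\lambda(\mu_j)$ then changes it by at most
\[
\frac C{w^2}\int_0^1\min\{G_j(p),1-G_j(p)\}\,|p-\mu_j|\,dp\le\frac{C\,\mathrm{Var}(U_j)}{2w^2}=O(n^{-1/2}).
\]
What remains is $\lambda(\mu_j)S(U_j)$. By \eqref{eq:Sbeta} and the bounds on $\lambda$, it equals $\kappa w^2\lambda(\mu_j)+O(n^{-1/2})$. This proves \eqref{eq:lb2}.

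Adding \eqref{eq:lb1} and \eqref{eq:lb2} gives $\Vall\ge\kappa w^2\lambda(q)-O(n^{-1/2})=C_*n^{-1/4}-O(n^{-1/2})$. The expansion for $\Vmcc$ follows from Theorem~\ref{thm:mcc}(a).

\paragraph{Uniform windows.}
Put $W=a/\omega$ and $p=q+Ww/2$. Under $B_p$, the count $K$ leaves the window with probability $\exp(-\Omega(\sqrt n))$. The order is therefore
\[
X=\frac14-\frac{K/n-p}{2Ww}+\xi,\qquad\E|\xi|=O(n^{-3/4}).
\]
By \eqref{eq:ell}, \eqref{eq:psicomp} and \eqref{eq:Sbin}, the regret is $\kappa w\big(\frac W8+\frac1{2W}+o(1)\big)$. Finally, $\frac W8+\frac1{2W}\ge\frac12$, and $\kappa w/2=\sqrt{\pi/2}\,C_*n^{-1/4}$.\qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

All constants now depend only on $(h,b)$. Let $\eta=\min\{h,b\}/(2(h+b))$. Call $(n,\delta)$ \emph{large} if $\delta>0$ and $N\ge L/\delta^2$. For $\delta>0$, this is exactly the case in which $(\delta^2L/N)^{1/4}\le\delta$. In the large case, set
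\[
v_*=\eta\,(\delta^2L/N)^{1/4},\qquad\text{so that}\qquad\eta\sqrt{L/N}\le v_*\le\eta .
\]

\paragraph{Upper bound.}
Since $r\le h+b$, we may assume $N\ge1$. For $0<v\le\eta$, use the anchored policy with
\[
A(k)=\min\Big\{1,\Big(\frac12-\frac{k/n-q}{2v\bd}\Big)^+\Big\},
\]
and let $X=A(K)$. By Lemma~\ref{lem:worst}, it suffices to bound the regret under $B_p$.

First let $p\ge\bd$. Then $X>0$ requires $K\le(1-\eta)np$. By \eqref{eq:r} and Chebyshev's inequality, the regret is at most $(hp/\bd)\,\Prob(X>0)\le h/(\eta^2N)$.

Now let $p\le\bd$, and put $Y=|K-np|/N$, so that $\E Y\le N^{-1/2}$. On the event $X\ne\one\{p<q\}$ we have $|p-q|\le\bd(v+Y)$. Hence
\[
\ell(p,\E X)\le(h+b)(v+N^{-1/2}).
\]
By \eqref{eq:psi}, $\psi(p,y)\le b\min\{\delta,\ \min\{y,1-y\}/\bd\}$. In particular, the premium is at most $b\delta$. Letting $v\downarrow0$ gives $\Vall\lesssim N^{-1/2}+\delta$, which is the claim outside the large case.

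In the large case, let $m=A(np)$, with $A$ defined by the same formula for real arguments. Then $|X-m|\le Y/(2v)$, so
\[
\min\{\Prob(X>t),\Prob(X\le t)\}\le\Prob(Y\ge2v|t-m|).
\]
The premium is therefore at most
\[
\frac bv\int_0^\infty\min\big\{\delta,\ \Prob(Y\ge z)/\bd\big\}\,dz .
\]
For $|\theta|\le1$ we have $\E e^{\theta(K-np)}\le e^{N\theta^2}$. Taking $\theta=\pm\sqrt{L/N}$ gives $\Prob(Y\ge z)\le2e^{L-z\sqrt{LN}}$. Split the integral at $2\sqrt{L/N}$ and use $e^{-L}=\delta\bd/e$. The premium is at most $3b\delta\sqrt{L/N}/v$. The choice $v=v_*$ gives $\Vall\lesssim N^{-1/2}+(\delta^2L/N)^{1/4}$.

\paragraph{A family of priors.}
For $0<v\le\eta$, let $\Lambda$ be uniform on $[q-v\bd,q+v\bd]$. By Theorem~\ref{thm:exact}, $\Vall\ge\min_j\int r_j\,d\Lambda$. On this interval $p(1-p)\gtrsim\bd$ and $\bd-p\gtrsim\bd$. The second bound gives
\begin{equation}\label{eq:psilow}
\psi(p,y)\gtrsim\min\{y,\ \delta(1-y)/\bd\}.
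\end{equation}

Fix $j$. If $G_j(q+v\bd/2)\ge1/2$ or $G_j(q-v\bd/2)\le1/2$, then monotonicity of $G_j$ and \eqref{eq:ell} give $\int r_j\,d\Lambda\gtrsim v$.

Otherwise $G_j(p_0)=1/2$ for some $p_0$ with $|p_0-q|\le v\bd/2$. Take $p$ in the support of $\Lambda$, and put $z=|p-p_0|/\bd$ and $y=G_j(p)$. The relative entropy of the sample under $p_0$ with respect to $p$ is at most $n(p-p_0)^2/(p(1-p))\le C_1Nz^2$. Applying the data-processing inequality to the event $\{K<j\}$ gives
\begin{equation}\label{eq:dp}
4y(1-y)\ge\exp(-2C_1Nz^2).
\end{equation}

\paragraph{Lower bounds.}
First take $v=\eta\min\{1,N^{-1/2}\}$. Then \eqref{eq:dp} keeps $y$ and $1-y$ bounded below on the whole support. By \eqref{eq:ell}, $\int r_j\,d\Lambda\gtrsim v$ in both cases. Thus $\Vall\gtrsim\min\{1,N^{-1/2}\}$.

Next, in the large case, take $v=v_*$. Let $z_0=c\sqrt{L/N}$, where $c=\min\{\eta/2,(2C_1)^{-1/2}\}$. All points within $z_0\bd$ of $p_0$ lie in the support of $\Lambda$. By \eqref{eq:dp}, they satisfy $y(1-y)\ge\delta\bd/(4e)$.

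If $\delta\le1/2$, consider the points to the right of $p_0$. There $y\gtrsim\delta$ and $1-y\ge1/2$. If $\delta>1/2$, consider the points to the left. There $y\ge1/2$ and $1-y\gtrsim\bd$. In either case \eqref{eq:psilow} gives $\psi\gtrsim\delta$ on an interval of length $z_0\bd$. Hence $\int r_j\,d\Lambda\gtrsim\delta z_0/v_*\asymp v_*$. Together with the other case for $j$, this gives $\Vall\gtrsim(\delta^2L/N)^{1/4}$.

Finally, suppose that $\delta>0$ and $N<L/\delta^2$. Let $n'=\lceil L/(\delta^2\bd)\rceil\ge n$. The pair $(n',\delta)$ is large, and $n'\bd\le2L/\delta^2$. A policy can ignore observations, so $\Vall\ge V_{n'}^{\mathrm{all}}\gtrsim\delta$. These three lower bounds together match the upper bound.\qed

\end{document}
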